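\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\title{Beyond the Osgood condition: blow-up for the stochastic heat equation with a non-monotone drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider
\[
\partial_t u=\partial_x^2u+b(u)+\sigma\dot W
\]
on $[0,1]$, with Dirichlet boundary conditions and space-time white noise. For nondecreasing $b\geq0$, blow-up is known to be governed by the Osgood condition $\int^\infty \d z/b(z)<\infty$. We remove the monotonicity assumption. The Osgood condition is then neither necessary nor sufficient, and we replace it by a necessary condition and a sufficient condition on local averages of $b$. Both reduce to the Osgood condition for monotone $b$. In particular, let $N_k$ be the number of dyadic intervals of length $2^{-k}$ in $[0,\infty)$ on which the mean of $b$ is less than $8^k$. The solution blows up almost surely if $\sum k^{1+\epsilon}16^{-k}N_k<\infty$, and it is global if $\sum k^{-2}16^{-k}N_k=\infty$. The exponents $1$ and $-2$ are optimal. We also find the optimal lower bound on $b'$ under which the Osgood condition remains necessary.
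\end{abstract}

\section{Introduction and main results}

Consider the equation $\partial_tu=\partial_x^2u+b(u)$ on $[0,1]$, with zero boundary values and $b\geq 0$. If $b$ has arbitrarily large zeros, then these are constant supersolutions. No solution with bounded initial data can blow up, however large $b$ is between its zeros. Now add a space-time white noise:
\begin{equation}\label{she}
\left|\begin{aligned}
\partial_t u(t,x)&=\partial_x^2u(t,x)+b(u(t,x))+\sigma\dot W(t,x),\quad x\in[0,1],\ t>0,\\
u(t,0)&=u(t,1)=0,\qquad u(0,x)=u_0(x).
\end{aligned}\right.
\end{equation}
The noise can carry the solution across the zeros of $b$, so it is no longer clear what role is played by the \emph{Osgood condition}
\begin{equation}\label{osgood}
\int_a^\infty\frac{\d z}{b(z)}<\infty\quad\text{for some }a>0.
\end{equation}
This raises two questions.
\begin{itemize}
\item How far from monotone can $b$ be before \eqref{osgood} stops being necessary for blow-up?
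\item What replaces \eqref{osgood} for a general drift? For instance, for which $\alpha$ does $b(z)=|z|^\alpha\sin^2z$ lead to blow-up?
\end{itemize}

For one-dimensional diffusions, Feller's test \cite[Chapter 5]{KS} applies to every continuous drift. For \eqref{she}, Bonder and Groisman \cite{BG} proved almost sure blow-up when $b\geq 0$ is convex and satisfies \eqref{osgood}. Dalang, Khoshnevisan and Zhang \cite{DKZ} proved global existence when $b(z)=O(|z|\log|z|)$. The closest result to ours is the main theorem of Foondun and Nualart \cite{FN}: if $b\geq0$ is nondecreasing on $(0,\infty)$, then \eqref{osgood} is necessary for blow-up. Later work treats multiplicative noise and unbounded domains; see \cite{Sal,CFHS,FKN,SZ}. In particular, Joseph and Ovhal \cite{JO} obtain the Osgood dichotomy for a class of nondecreasing drifts with unbounded noise coefficients. As far as we know, all the existing criteria compare $b$ pointwise with a monotone function. They say nothing about $|z|^\alpha\sin^2z$ for $\alpha>1$, whose nondecreasing minorants are nonpositive and whose nondecreasing majorants satisfy \eqref{osgood}.

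We keep the additive noise of \cite{BG,FN} and make only the following standing assumption.

\begin{assumption}
The constant $\sigma$ is positive, $b:\R\to\R$ is locally Lipschitz, and $u_0$ is continuous on $[0,1]$.
\end{assumption}

Let $p(t,x,y)$ be the Dirichlet heat kernel. As in \cite{DKZ,FN}, truncating $b$ gives a unique adapted solution of
\begin{align*}
u(t,x)=\int_0^1p(t,x,y)u_0(y)\,\d y&+\int_0^t\!\!\int_0^1p(t-s,x,y)b(u(s,y))\,\d y\,\d s\\
&+\sigma\int_0^t\!\!\int_0^1p(t-s,x,y)W(\d y\,\d s)
\end{align*}
up to the time $\tau$ at which $\sup_x|u(t,x)|$ becomes unbounded. It is continuous on $(0,\tau)\times[0,1]$. We say that $u$ \emph{blows up} if $\tau<\infty$, and that it is \emph{global} if $\tau=\infty$ almost surely.

Put $B(z)=\int_0^zb$. For a compact interval $I$ of positive length, define
\[
\theta(I):=\min\Big\{1,\ \frac{|I|^2}{\osc_IB},\ h(|I|)\Big\},\qquad h(r):=\frac{r^4}{\log^2(e+1/r)},
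\]
where $\osc_IB=\max_IB-\min_IB$ and $1/0=\infty$. For $b\geq0$, the second entry is the time needed to cross $I$ at the mean speed of $b$ on $I$. The third is the order of the time that the noise alone needs to lift some point by $|I|$. Our first result requires no sign condition on $b$.

\begin{theorem}\label{nec}
Suppose that there are intervals $I_n\subset[0,\infty)$ with disjoint interiors such that $\sum_n\theta(I_n)=\infty$. Then almost surely, $u$ is bounded above on $[0,\tau\wedge T)\times[0,1]$ for every $T$. In particular, if $b\geq0$, then $u$ is global.
\end{theorem}

The theorem of \cite{FN} is the case $b'\geq0$ of the next corollary. Set $\omega_0(v):=v^{4/3}\log^{-2/3}(e+v)$.

\begin{corollary}\label{onesided}
Suppose that $b\geq0$ and that $b'\geq-C\omega_0(1+b)$ almost everywhere on some half-line $(a,\infty)$, for some $C$. If $u$ blows up with positive probability, then \eqref{osgood} holds.
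\end{corollary}

For the converse, let $b\geq0$. A dyadic interval $J=[j2^{-k},(j+1)2^{-k}]$ is called \emph{slow} if
\[
\int_Jb(z)\,\d z<|J|^{-2},
\]
that is, if the mean of $b$ on $J$ is less than $8^k$. For $k\geq1$, let $N_k$ be the number of slow intervals of length $2^{-k}$ in $[0,\infty)$, and let $E_k$ be their union. Let $\widehat E_k$ be the set of points within distance $k2^{-k}$ of $E_k$.

\begin{theorem}\label{suf}
Suppose that $b\geq0$ and
\begin{equation}\label{S}
\sum_{k\geq1}8^{-k}|\widehat E_k|<\infty,\qquad
\lim_{M\to\infty}\sum_{k\geq1}\big(8^{-k}|E_k\cap[M,2M]|\big)^{1/2}=0.
\end{equation}
Then $u$ blows up almost surely, for every $u_0$.
\end{theorem}

\begin{corollary}\label{count}
Let $b\geq0$.
\begin{itemize}
\item[\rm(a)] If $\sum_kk^{1+\epsilon}16^{-k}N_k<\infty$ for some $\epsilon>0$, then $u$ blows up almost surely. If $\sum_kk^{-2}16^{-k}N_k=\infty$, then $u$ is global.
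\item[\rm(b)] If $b$ is eventually nondecreasing, then $u$ blows up almost surely when \eqref{osgood} holds, and is global otherwise.
\item[\rm(c)] If $b(z)=|z|^\alpha\sin^2z$, then $u$ blows up almost surely for $\alpha>5/4$, and is global for $0<\alpha\leq5/4$.
\end{itemize}
\end{corollary}

Part (b) is included to show that nothing is lost in the monotone case. By (a), if $N_k\asymp k^\gamma16^k$, then there is blow-up for $\gamma<-2$ and global existence for $\gamma\geq1$. Here $\asymp$ means that the ratio is bounded above and below by positive constants for large $k$. Our last main result shows that both thresholds are optimal, and that Corollary \ref{onesided} is optimal too.

\begin{theorem}\label{opt}
\begin{itemize}
\item[\rm(a)] For every $\gamma<1$ there is a drift $b\geq0$ with $N_k\asymp k^\gamma16^k$ for which $u$ blows up almost surely.
\item[\rm(b)] For every $\gamma\geq-2$ there is a drift $b>0$ with $N_k\asymp k^\gamma16^k$ for which $u$ is global. For $\gamma=-2$ this drift satisfies \eqref{osgood}.
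\item[\rm(c)] Let $\omega$ be positive and continuous on $(0,\infty)$, with $\omega(v)/\omega_0(v)\to\infty$ as $v\to\infty$. There is a drift $b>0$ with $b'\geq-\omega(b)$ for which \eqref{osgood} fails and $u$ blows up almost surely.
\end{itemize}
\end{theorem}

\begin{remark}
We do not obtain a single necessary and sufficient condition for all $b\geq0$. Theorem \ref{opt} shows that no such condition can depend only on the order of magnitude of $N_k$, since both behaviours occur for every $\gamma\in[-2,1)$.
\end{remark}

\begin{remark}
Apply Theorem \ref{nec} to $u$ and to $-u$, with $I_n=[2^n,2^{n+1}]$. It follows that, for a drift of any sign, $u$ is global as soon as
\[
\int_1^\infty\frac{z\,\d z}{1+\max_{|y|\leq z}|B(y)|}=\infty .
\]
This covers, for example, $b(z)=z^{100}\cos(z^{100})$.
\end{remark}

The pathwise method of \cite{FN} uses only bounds on the size of the stochastic convolution, so it cannot detect the averaging of $b$. For Theorem \ref{nec} we follow the maximum through a sequence of levels, as in \cite{Sal,JO}. We estimate each passage by the time reversal argument of Lyons and Zheng \cite{LZ}, which Takeda \cite{Tak} used to prove non-explosion of symmetric diffusions. For Theorem \ref{suf} we show that the noise averages the drift on small boxes. This is a quantitative instance of regularization by noise; compare \cite{GP,ABLM}. The boxes are then combined by a first contact argument, in the spirit of \cite{BS}. The mechanism behind Theorem \ref{opt}(b) was found for deterministic equations by Fila, Ninomiya and V\'azquez \cite{FNV}.

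Section 2 contains the local estimates. Theorems \ref{nec} and \ref{suf} and their corollaries are proved in Section 3, and Theorem \ref{opt} in Section 4. Section 5 gives a consequence for the equation on $\R$.

\section{Preliminary results and local estimates}

We extend $W$ to a white noise on $\R_+\times\R$, with filtration $(\cF_t)$. Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and set
\[
Z(t,x)=\sigma\int_0^t\!\!\int_\R G_{t-r}(x-y)W(\d y\,\d r),\qquad
Z^s(t,x)=\sigma\int_s^t\!\!\int_0^1p(t-r,x,y)W(\d y\,\d r).
\]
A continuous function $w$ on a space-time rectangle is called a \emph{solution with drift $\beta$} if $(\partial_t-\partial_x^2)(w-Z)=\beta(w)$ in the sense of distributions. Two stochastic convolutions differ by a solution of the heat equation on their common domain, so any of them may replace $Z$ here. In this section, $c$ and $C$ are positive constants that depend only on $\sigma$, unless stated otherwise.

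\subsection{Comparison, chaining and a zero-one law}

The noise cancels in the difference of two solutions. All our comparisons therefore follow from the weak maximum principle, in the following standard form.

\begin{lemma}\label{comp}
Let $v$ be continuous on a compact rectangle, with $v\leq0$ on its bottom and lateral sides. Suppose that $(\partial_t-\partial_x^2)v$ is a bounded function which is at most $Kv$ on $\{v>0\}$, for some $K$. Then $v\leq0$.
\end{lemma}

\begin{lemma}\label{chain}
Let $X$ be a continuous random field on a translate of $[0,\delta^2]\times[0,\delta]$. Suppose that, for all pairs of distinct points,
\[
\E\exp\Big(c_0\frac{|X(t,x)-X(s,y)|^2}{|t-s|^{1/2}+|x-y|}\Big)\leq K .
\]
Then $\P(\osc X>r)\leq CKe^{-cr^2/\delta}$, where $c$ and $C$ depend only on $c_0$.
\end{lemma}

\begin{proof}
We may assume that $r^2\geq\delta$. If $\osc X>r$, then for some $j\geq0$ the increment between two neighbouring points of the grid of mesh $4^{-j}\delta^2\times2^{-j}\delta$ exceeds $cr2^{-j/4}$. This has probability at most $CK\sum_j8^j\exp(-c2^{j/2}r^2/\delta)$.
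\end{proof}

\begin{lemma}\label{zeroone}
Let $b\geq0$. Suppose that there is $K$ such that $\P(\tau\leq1)\geq1/2$ whenever $u_0(x)\geq K\sin(\pi x)-1$. Then $\tau<\infty$ almost surely, for every $u_0$.
\end{lemma}

\begin{proof}
Before time $\tau$ we have $u\geq X$, where $X$ solves \eqref{she} with $b=0$. The process $X$ is the sum of a stationary ergodic Ornstein--Uhlenbeck process and a term that tends to zero uniformly. The stationary law is that of a multiple of the Brownian bridge, and it charges $\{g:g(x)>K\sin(\pi x)-1/2\text{ for all }x\}$. Hence almost surely $X(n,\cdot)\geq K\sin(\pi\,\cdot)-1$ for infinitely many integers $n$. For these $n$, the Markov property gives $\P(\tau<\infty\mid\cF_n)\geq1/2$. L\'evy's zero-one law completes the proof.
\end{proof}

\subsection{An upper bound on the speed}

We use the following classical fact; see \cite{Fun} and \cite[Section 8.6]{DZ}. Let $\beta$ be Lipschitz with compact support, and let $B_\beta$ be a primitive of $\beta$. The equation with drift $\beta$ on $[-\ell,\ell]$, with both boundary values equal to $m$, is reversible with respect to the probability measure
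\begin{equation}\label{gibbs}
\mu(\d w)\propto\exp\Big(\frac2{\sigma^2}\int_{-\ell}^\ell B_\beta(w(x))\,\d x\Big)\nu(\d w).
\end{equation}
Here $\nu$ is the law of $m$ plus $\sigma/\sqrt2$ times a Brownian bridge on $[-\ell,\ell]$.

Let $S(a)=\inf\{t<\tau:\max_xu(t,x)\geq a\}$, with $\inf\emptyset=\infty$.

\begin{proposition}\label{upper}
Let $I=[a,a+r]$ with $a>\sup|u_0|$. On $\{S(a)<\infty\}$,
\[
\P\big(S(a+r)-S(a)\geq c\,\theta(I)\mid\cF_{S(a)}\big)\geq\tfrac12 .
\]
\end{proposition}

\begin{proof}
Write $\theta=\theta(I)$, $\ell=\epsilon\sqrt\theta$ and $\lambda=r^2/\ell$, where $\epsilon\in(0,1)$ will be chosen last. Since $\theta\leq h(r)$, we have $\lambda\geq\epsilon^{-1}\log(e+1/r)$. So, for small $\epsilon$,
\begin{equation}\label{entropy}
\lambda\geq1/\epsilon,\qquad \log(1/\ell)=\log\lambda+2\log(1/r)\leq\lambda/2.
\end{equation}
Extend $b|_I$ to a compactly supported Lipschitz function $\beta$ with $\osc_\R B_\beta\leq2r^2/\theta$. Take $m=a+r$ in \eqref{gibbs}. As $\ell r^2/\theta\leq\lambda$,
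\begin{equation}\label{density}
e^{-C\lambda}\leq\d\mu/\d\nu\leq e^{C\lambda}.
\end{equation}

\emph{Step 1: the stationary solution.} Let $w$ be the stationary solution, and let $\varphi\in C_c^\infty(-\ell,\ell)$. For $s<t$, the variable
\[
\langle w(t)-w(s),\varphi\rangle-\int_s^t\big(\langle w(t'),\varphi''\rangle+\langle\beta(w(t')),\varphi\rangle\big)\,\d t'
\]
is centered Gaussian with variance $\sigma^2(t-s)\|\varphi\|_2^2$. By reversibility, so is the same expression with $w(t)-w(s)$ replaced by $w(s)-w(t)$. Subtracting, we see that $2\langle w(t)-w(s),\varphi\rangle$ is a difference of two such Gaussian variables.

Let $\delta=\sqrt{t-s}\leq\ell$. Choose for $\varphi$ a probability density supported within distance $\delta$ of $x$, with $\|\varphi\|_2^2\leq C/\delta$. The variance above is then at most $C\delta$. The differences $w(t,x)-\langle w(t),\varphi\rangle$ and $w(s,x)-\langle w(s),\varphi\rangle$ are averages of spatial increments, which \eqref{density} compares with those of the bridge. By Jensen's inequality, $w$ satisfies the hypothesis of Lemma \ref{chain} on $[0,\ell^2]\times[-\ell,\ell]$, with $c_0=c$ and $K=Ce^{C\lambda}$. Hence, when $1/\kappa$ is a positive integer,
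\begin{equation}\label{stat}
\P\Big(\sup_{t\leq\kappa^2\ell^2,\ |x|\leq\ell}|w(t,x)-w(0,x)|>r/4\Big)\leq C\kappa^{-1}e^{C\lambda-c\lambda/\kappa}.
\end{equation}

\emph{Step 2: conditioning.} Let $g$ equal $a+r/2$ on $[-\ell/2,\ell/2]$ and $a+r$ at $\pm\ell$, and let it be linear in between. Then $\int(g')^2=\lambda$. Put $\mathcal A=\{w:\|w-g\|_\infty\leq r/8\}$. For small $\epsilon$, the centered bridge stays in $[-r/8,r/8]$ with probability at least $1/2$. The Cameron--Martin formula and symmetry then give $\nu(\mathcal A)\geq\frac12e^{-\lambda/\sigma^2}$. By \eqref{density}, $\mu(\mathcal A)\geq\frac12e^{-C\lambda}$.

Divide \eqref{stat} by $\mu(\mathcal A)$, and fix $\kappa=\kappa(\sigma)$ small enough. With probability at least $1-Ce^{-\lambda}$, the solution with initial law $\mu(\cdot\mid\mathcal A)$ then satisfies
\begin{equation}\label{barrier}
w>a\ \text{ on }[0,\kappa^2\ell^2]\times[-\ell,\ell],\qquad
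w<a+r\ \text{ on }[0,\kappa^2\ell^2]\times[-\ell/2,\ell/2].
\end{equation}

\emph{Step 3: comparison.} Cover $[0,1]$ by the middle halves of at most $3/\ell$ intervals of length $2\ell$. On each interval, start such a solution at time $S(a)$. Its initial value is sampled independently of everything else, and it is driven by $W$. By the strong Markov property of the noise and \eqref{entropy}, all these solutions satisfy \eqref{barrier} with conditional probability at least $1-Ce^{-\lambda/2}$. This is at least $1/2$ for small $\epsilon$.

Suppose that they do, and that $S(a+r)\leq S(a)+\kappa^2\ell^2$. Compare $u$ with one of these solutions $w$ during $[S(a),S(a+r)]$, on the part of its interval that lies in $[0,1]$. We have $u\leq w$ on the parabolic boundary. Wherever $u>w$, both values lie in $I$, on which $\beta=b$ is Lipschitz. Lemma \ref{comp} gives $u\leq w$. Thus $u(S(a+r),\cdot)<a+r$ on $[0,1]$, which is impossible.
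\end{proof}

\subsection{A lower bound on the speed}

Let $Q_T=[0,T]\times[-\sqrt T,\sqrt T]$. We call $[3T/4,T]\times[-\sqrt T/2,\sqrt T/2]$ its \emph{core}. The next proposition says that a solution lying above a line rises at a speed of order one. A small proportion of slow intervals is allowed, provided that the line is tilted. By a unit interval we mean a dyadic interval of length one in $\R$.

\begin{proposition}\label{lower}
There are $c_1\in(0,1/2)$ and $C_1$, depending only on $\sigma$, with the following property. Let $b\geq0$, $T\geq1$, $a\in\R$ and $|q|\leq\sqrt T$. Assume that either
\begin{itemize}
\item[\rm(i)] no slow unit interval meets $[a-T,a+T]$, or
\item[\rm(ii)] $|q|\geq\sqrt T/3$, and the slow unit intervals cover a subset of $[a-T,a+T]$ of measure at most $T/36$.
\end{itemize}
Then the following holds on an event of probability at least $1-C_1e^{-T/C_1}$, determined by the noise during $[0,T]$. For every $t'\leq T$, every solution $u$ with drift $b$ on $Q_T\cap\{t\leq t'\}$ such that $u\geq a+qx+c_1T$ satisfies $u\geq a+qx+3c_1T$ on the part of the core where $t\leq t'$.
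\end{proposition}

\begin{proof}
We may assume that $T\geq10$. Let $\delta\in(0,1/2)$ be small; the constants $c,C$ below do not depend on it. Let $\mathcal G$ be the union of the unit intervals that meet $[a-T,a+T]$ and are not slow. Multiplying $b$ by a cutoff on each of them, we obtain a Lipschitz function $\beta$ such that $0\leq\beta\leq b$, $\beta=0$ off $\mathcal G$, and $\beta$ has integral $\delta$ on each of these intervals. Let $P_t$ be the Dirichlet heat semigroup of $(-\sqrt T,\sqrt T)$. Define $w$ on $Q_T$ as the solution of
\[
w(t,x)=a+qx+Z(t,x)+D(t,x),\qquad D(t)=\int_0^tP_{t-s}\beta(w(s))\,\d s .
\]
It suffices to prove that, with the required probability,
\begin{equation}\label{goal}
|Z|\leq c_1T\ \text{ on }Q_T,\qquad D\geq4c_1T\ \text{ on the core}.
\end{equation}
Indeed, $D$ vanishes on the parabolic boundary, so Lemma \ref{comp} then gives $u\geq w$. For any fixed $c_1$, Lemma \ref{chain} shows that the first bound fails with probability exponentially small in $T^{3/2}$. We prove the second.

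\emph{Step 1: the mean drift.} For $s\leq t$, set
\[
Y_s(t,x)=a+qx+\sigma\int_0^s\!\!\int_\R G_{t-r}(x-y)W(\d y\,\d r)+\int_0^sP_{t-r}\beta(w(r))(x)\,\d r .
\]
This is a semimartingale in $s$, and $Y_t(t,x)=w(t,x)$. Its quadratic variation on $[s,t]$ is $\sigma^2\sqrt{(t-s)/2\pi}$. Let $\beta_r$ be the convolution of $\beta$ with the centered Gaussian density of variance $\sigma^2\sqrt{r/2\pi}$. It\^o's formula, applied to $\beta_{t-s}(Y_s(t,x))$, gives
\begin{equation}\label{ito}
\E[\beta(w(t,x))\mid\cF_s]=\beta_{t-s}(Y_s(t,x))
+\int_s^t\E\big[\beta_{t-r}'(Y_r(t,x))\,P_{t-r}\beta(w(r))(x)\mid\cF_s\big]\,\d r .
\end{equation}
For $r\leq1$ we have $\|\beta_r\|_\infty\leq C\delta r^{-1/4}$ and $\|\beta_r'\|_\infty\leq C\delta r^{-1/2}$. Let $m$ be the supremum of $(t-s)^{1/4}\|\E[\beta(w(t,x))\mid\cF_s]\|_{L^\infty(\Omega)}$ over all $x$ and $0<t-s\leq1$. It is finite, and \eqref{ito} gives $m\leq C\delta+C\delta m$. So, for small $\delta$,
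\begin{equation}\label{krylov}
\E[\beta(w(t,x))\mid\cF_s]\leq C\delta(t-s)^{-1/4},\qquad0<t-s\leq1.
\end{equation}
The integral in \eqref{ito} is therefore at most $C\delta^2$ in absolute value. Also $\beta_r\geq c\delta$ on $\mathcal G$ for $r\in[1/2,1]$. Hence, for small $\delta$,
\begin{equation}\label{meanlow}
\E[\beta(w(t,x))\mid\cF_s]\geq c\delta\,\mathbf 1_{\mathcal G}(Y_s(t,x)),\qquad 1/2\leq t-s\leq1.
\end{equation}

\emph{Step 2: moments.} Let $\xi=\int_n^{n+1}\!\int g(t,x)\beta(w(t,x))\,\d x\,\d t$, where $g\geq0$ is deterministic and $\int g(t,x)\,\d x\leq1$. As in Khasminskii's lemma, we expand $\xi^j$, order the time variables and apply \eqref{krylov} repeatedly. This gives
\begin{equation}\label{khas}
\E[\xi^j\mid\cF_n]\leq j!\,(C\delta)^j,\qquad\text{and so}\qquad\E[e^\xi\mid\cF_n]\leq e^{C\delta}.
\end{equation}
Let $N=\lfloor T/2\rfloor$. Take $g=1/(2\sqrt T)$ and iterate over $n<N$. By Markov's inequality, outside an event of probability at most $e^{-\delta T}$,
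\begin{equation}\label{mass}
\int_0^N\|\beta(w(s))\|_{L^1}\,\d s\leq C\delta T^{3/2}.
\end{equation}

\emph{Step 3: the time spent in $\mathcal G$.} Let $\mathcal T=\bigcup_{n=0}^{N-1}[n+\frac12,n+1]$, so that $|\mathcal T|\geq T/5$. For $t\in[n+\frac12,n+1]$, put
\[
e(t,x)=Y_n(t,x)-a-qx,\qquad \mathcal N(t)=|e(t,0)|+\int_{-\sqrt T}^{\sqrt T}|\partial_xe(t,x)|\,\d x.
\]
Note that $\sup_x|e(t,x)|\leq\mathcal N(t)$. We estimate the two parts of $e$ separately.

The drift part vanishes at $\pm\sqrt T$, and $\|\partial_xP_r\|_{L^1\to L^1}\leq Cr^{-1/2}$ by the method of images. Under \eqref{mass}, this part contributes at most $C\delta T^2$ to $\int_{\mathcal T}\mathcal N$.

The Gaussian part has variance at most $C\sqrt T$. Its $x$-derivative has variance at most $\sigma^2\int_{1/2}^\infty\|G_r'\|_2^2\,\d r\leq C$. By Jensen's inequality, its contribution $\Xi$ to $\int_{\mathcal T}\mathcal N$ satisfies $\E\exp(c\,\Xi^2/T^3)\leq2$. Thus $\Xi\leq\delta T^2$ outside an event of probability at most $2e^{-c\delta^2T}$.

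Outside these two events, $\int_{\mathcal T}\mathcal N\leq C\delta T^2$. For small $\delta$, it follows that $\mathcal N(t)\leq T/36$ on a subset of $\mathcal T$ of measure at least $T/6$. For such $t$ we claim that
\begin{equation}\label{occ}
\big|\{|x|\leq\sqrt T/2:\ Y_n(t,x)\in\mathcal G\}\big|\geq\sqrt T/12 .
\end{equation}
For these $x$ we have $Y_n(t,x)\in[a-T,a+T]$, which settles case (i). In case (ii), the values $Y_n(t,x)$ fill an interval of length at least $T/3-T/18$. The image of $\{|\partial_xe|>\sqrt T\}$ has measure at most $2\mathcal N(t)\leq T/18$. The values outside $\mathcal G$ have measure at most $T/36$. So a subset of $\mathcal G$ of measure at least $T/6$ is attained at points where $|\partial_xY_n|\leq2\sqrt T$. This proves \eqref{occ}.

\emph{Step 4: conclusion.} For $n<N$, set
\[
\xi_n=\frac1{\sqrt T}\int_{n+1/2}^{n+1}\int_{|x|\leq\sqrt T/2}\beta(w(t,x))\,\d x\,\d t .
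\]
Define $\pi_n$ in the same way, with $\mathbf 1_{\mathcal G}(Y_n(t,x))$ in place of $\beta(w(t,x))$. It is $\cF_n$-measurable. By \eqref{meanlow} and \eqref{khas},
\[
\E[e^{-\xi_n}\mid\cF_n]\leq\exp(-c\delta\pi_n+C\delta^2).
\]
Iterating and using Markov's inequality, we get $\sum\xi_n\geq c\delta\sum\pi_n-C\delta^2T$ outside an event of probability at most $e^{-\delta^2T}$. Step 3 gives $\sum\pi_n\geq T/72$. We now fix $\delta=\delta(\sigma)$ small enough that $\sum\xi_n\geq c\delta T$.

By scaling, the kernel of $P_r$ is at least $c/\sqrt T$ when $r\in[T/4,T]$ and both points lie in $[-\sqrt T/2,\sqrt T/2]$. Hence $D\geq c\sum\xi_n$ on the core, and \eqref{goal} follows.
\end{proof}

\section{Proofs of Theorems \ref{nec} and \ref{suf}}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{nec}]
Since $\theta(I)\leq\min(1,|I|)$, the intervals whose left endpoints lie in a given $[j,j+1)$ contribute at most $2$ to the sum. For each $j$, keep finitely many of them that carry at least half of this contribution. After discarding finitely many more and relabelling, $I_n=[a_n,a_n']$ with $\sup|u_0|<a_1$ and $a_n'\leq a_{n+1}$, and the sum still diverges. By Proposition \ref{upper},
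\[
\E e^{-S(a_{n+1})}\leq(1-c\,\theta(I_n))\,\E e^{-S(a_n)}.
\]
Hence $S(a_n)\uparrow\infty$ almost surely, which is the first assertion. If $b\geq0$, then also $u\geq-\sup|u_0|+Z^0$, and so $\tau=\infty$.
\end{proof}

\subsection{Blow-up}

Assume that $b\geq0$ satisfies \eqref{S}. Theorem \ref{suf} will follow from a local statement.

\begin{proposition}\label{local}
For every $\epsilon\in(0,1]$ there are $K>0$ and an event of probability at least $3/4$, determined by the noise during $[0,\epsilon]$, on which there is no solution $u>K$ with drift $b$ on $[0,\epsilon]\times[1/4,3/4]$.
\end{proposition}

This statement involves only positive solutions. To prove it, we may therefore replace $b$ by $b(|\cdot|)$ and $E_k$ by $E_k\cup(-E_k)$. Then $E_k$ is the union of all slow intervals of length $2^{-k}$ in $\R$, and \eqref{S} still holds. Each $E_k$ has finite measure, so it is bounded. It is nonempty for large $k$, because $b$ is locally bounded.

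We will compare $u$ with a deterministic profile that has a flat top at height $M$. Its shape is determined by a function $F(M,d)$, which measures how slow the drift is near $M$ when seen at scale $d$. Let $\Gamma\geq1$ be a parameter, and set
\[
\rho(s)=\Gamma s^{2/3}\log(e+1/s),\qquad\rho_k=\rho(8^{-k/2}).
\]
The function $\rho$ is increasing, $\rho(s)/s$ is decreasing, and $\Gamma k2^{-k}\leq\rho_k\leq C\Gamma k2^{-k}$. For $M,d\geq0$, define
\begin{equation}\label{defF}
F(M,d)=\sup_{k,R}\ 8^{-k/2}\,\frac{|E_k\cap[M-R,M+R]|+\rho_k}{R+d+\rho_k},\qquad L(M,d)=d+\rho(F(M,d)).
\end{equation}
The supremum is over all $k\geq1$ and $R\geq0$ such that $E_k$ meets $[M-R,M+R]$. The quotient in \eqref{defF} is at most $2$, and $F$ is positive and nonincreasing in $d$.

\begin{lemma}\label{F}
\begin{itemize}
\item[\rm(a)] $F$ is locally Lipschitz. The partial derivatives of $\log F$ are bounded by $4/L$ in absolute value, and those of $L$ by $5$.
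\item[\rm(b)] $F(M,0)\to0$ as $M\to\infty$, and $\int_0^\infty F(M,0)^2\,\d M<\infty$.
\item[\rm(c)] $\int_0^{2M}F(M,s)s^{-1/2}\,\d s\to0$ as $M\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that the term indexed by $(k,R)$ is at least $F(M,d)/2$. Then $8^{-k/2}\geq F/4$, so $\rho_k\geq\rho(F)/4$ and $R+d+\rho_k\geq L/4$. Using the pair $(k,R+|M-M'|)$ at the point $(M',d')$, we get
\[
F(M,d)\leq F(M',d')\Big(1+4\,\frac{|M-M'|+|d-d'|}{L(M,d)}\Big).
\]
This gives the bound for $\log F$. The bound for $L$ follows because $s\rho'(s)\leq\rho(s)$.

(b) The terms with a fixed $k$ tend to zero uniformly in $R$, since $E_k$ is bounded. They are also at most $2\cdot8^{-k/2}$. So $F(M,0)\to0$. Next, if $E_k$ meets $[M-R,M+R]$, then
\[
|\widehat E_k\cap[M-R-\rho_k,M+R+\rho_k]|\geq\max\{|E_k\cap[M-R,M+R]|,\ k2^{-k}\}.
\]
Thus $F(M,0)^2\leq C\Gamma^2\sum_k8^{-k}(\mathcal M\mathbf 1_{\widehat E_k}(M))^2$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This operator is bounded on $L^2(\R)$, so the first condition in \eqref{S} gives the claim.

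(c) We split the supremum defining $F(M,s)$ according to the size of $R$. For $R\leq M/2$, put $\lambda_k=|E_k\cap[M/2,2M]|+\rho_k$. The numerator in \eqref{defF} is at most $\lambda_k$ and at most $2(R+\rho_k)$. So the quotient is at most $2\lambda_k/(\lambda_k+2s)$. Only indices $k\geq k(M)$ occur, where $k(M)\to\infty$. These terms contribute at most
\[
C\sum_{k\geq k(M)}(8^{-k}\lambda_k)^{1/2}
\]
to the integral. This tends to zero by the second condition in \eqref{S}.

For $R>M/2$, put $\lambda_k'=|E_k|+\rho_k$. The quotient is at most $2\min(1,\lambda_k'/M)$, so these terms contribute at most
\[
C\sup_k\,(8^{-k}\lambda_k')^{1/2}\min\{M/\lambda_k',\ \lambda_k'/M\}^{1/2}.
\]
This also tends to zero, because $8^{-k}\lambda_k'\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We will choose large constants $\Lambda$, $A$, $\Gamma$ and $M_0$, in this order. The constants denoted by $C$ do not depend on them.

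\emph{Step 1: the profile.} Put $V(M,d)=(AF(M,d))^{-2}$. Let $M(t)$ solve
\[
M'=V(M,0),\qquad M(0)=M_0.
\]
By Lemma \ref{F}(b), $M(t)$ tends to infinity at a time $T_*$, and $T_*<\epsilon$ if $M_0$ is large. For $0\leq d\leq2M$, set
\[
y(M,d)=\frac14+A\int_d^{2M}F(M,s)s^{-1/2}\,\d s .
\]
By Lemma \ref{F}(c), we may assume that $y(M,0)<1/2$ for $M\geq M_0$. For $t<T_*$ and $x\in[1/4,1/2]$, define $d(t,x)$ by $y(M(t),d(t,x))=x$ if $x\leq y(M(t),0)$, and by $d(t,x)=0$ otherwise. Extend $d$ to $[1/4,3/4]$ by symmetry about $1/2$, and let
\[
U(t,x)=M(t)-d(t,x).
\]

From now on, $F$, $V$ and $L$ are evaluated at $(M(t),d(t,x))$. We have $\partial_dy=-(Vd)^{-1/2}$. For $s\geq d$, Lemma \ref{F}(a) gives $|\partial_MF(M,s)|\leq4F(M,d)/s$, and hence $|\partial_My|\leq10(Vd)^{-1/2}$. The same lemma gives $|\partial_d(Vd)|\leq9V$. Finally, $M'=V(M,0)\leq V$. It follows that $U$ is locally Lipschitz, that $\partial_xU$ is Lipschitz in $x$, and that almost everywhere
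\begin{equation}\label{Ubounds}
|\partial_xU|=\sqrt{Vd},\qquad |M'|+|\partial_td|+|\partial_x^2U|\leq CV .
\end{equation}

\emph{Step 2: the boxes.} Call a point $P$ \emph{admissible} if $M\geq2M_0$ and $U\geq0$ at $P$. Using the values of $V$ and $L$ at $P$, choose $v=8^k$ and a power $s$ of $4$ such that
\[
\Lambda V\leq v<8\Lambda V,\qquad VL\leq v^2s<4VL .
\]
Then
\begin{equation}\label{vs}
\frac L{8\Lambda}\leq vs\leq\frac{4L}\Lambda,\qquad s\leq\frac{4L}{\Lambda^2V}.
\end{equation}
We have $L/V=A^2F^2(d+\rho(F))$ and $2F\sqrt d\leq\int_0^dF(M,s')(s')^{-1/2}\,\d s'$. By Lemma \ref{F}, $s\to0$ and $k\to\infty$ as $M_0\to\infty$, uniformly over admissible points. Since $d\leq M$ at such points, we may also assume that $L\leq2M$ there.

Assign to $P$ a box
\[
Q=[t_0,t_0+s]\times[x_0-\sqrt s,x_0+\sqrt s],\qquad t_0\in\tfrac s4\mathbf Z,\quad x_0\in\sqrt s\,\mathbf Z,
\]
whose core contains $P$. As long as $M$ and $d$ stay within $L/100$ of their values at $P$, Lemma \ref{F}(a) shows that $V$ and $L$ change by at most a factor $2$. By \eqref{Ubounds}, as we move from $P$ within $Q$, the changes in $M$ and $d$ are then at most $C(Vs+\sqrt{VLs})\leq CL/\Lambda$. For large $\Lambda$, a continuity argument shows that they stay below $L/100$ on all of $Q$. In particular $M_0<M<\infty$ and $d<2M$ there, so $Q\subset(0,T_*)\times(1/4,3/4)$.

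Let $\ell_P(x)$ be the tangent line of $U$ at $P$ in the space variable. By \eqref{Ubounds},
\begin{equation}\label{tangent}
|U(t,x)-\ell_P(x)|\leq CVs<c_1vs\quad\text{on }Q
\end{equation}
if $\Lambda$ is large. We fix such a $\Lambda\geq12$.

\emph{Step 3: Proposition \ref{lower} applies in $Q$.} Consider the change of variables
\[
\tilde u(t,x)=2^ku(t_0+16^{-k}t,\ x_0+4^{-k}x).
\]
It preserves the form of the equation and the value of $\sigma$. The new drift is $8^{-k}b(2^{-k}\cdot)$, whose slow unit intervals make up $2^kE_k$. The box $Q$ becomes $Q_T$, with $T=16^ks$. The height $T$ and the slope $\sqrt T$ correspond to $vs$ and $v\sqrt s$ in the original variables.

We apply the proposition to the line $\ell_P-2c_1vs$. Its slope has absolute value $\sqrt{Vd}\leq v\sqrt s$. Its value at $x_0$ is within $2vs$ of $M-d$. By \eqref{vs}, the interval of heights that appears in (i) and (ii) is contained in $[M-2L,M+2L]$.

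If $E_k$ does not meet $[M-2L,M+2L]$, then (i) holds. Otherwise, let $m=|E_k\cap[M-2L,M+2L]|$. The number $\zeta=8^{k/2}F$ satisfies $1/A\leq\zeta\leq\sqrt{8\Lambda}/A$. We fix $A$ so large that $\zeta\leq1/(864\Lambda)$. Taking $R=2L$ in \eqref{defF} gives
\[
m+\rho_k\leq\zeta(3L+\rho_k),\qquad\text{and so}\qquad m+\rho_k/2\leq3\zeta L .
\]
By \eqref{vs}, $m\leq vs/36$. Moreover $\rho(F)\leq\rho_k\leq L/2$. Hence $d\geq L/2$ and $\sqrt{Vd}\geq v\sqrt s/3$, so (ii) holds.

In both cases,
\[
T=2^kvs\geq\frac{2^k\rho(F)}{8\Lambda}\geq\frac{2^k\zeta\rho_k}{8\Lambda}\geq\frac{\Gamma k}{8\Lambda A}.
\]
Fix $\Gamma$ so large that this bound implies $T\geq1$ and $C_1e^{-T/C_1}\leq16^{-2k}$ for all $k\geq1$. Since $s=16^{-k}T$, the event of Proposition \ref{lower} then fails with probability at most $s^2$.

\emph{Step 4: first contact.} For each box that is assigned to some admissible point, select one such point, and consider the corresponding event. There are at most $Cs^{-3/2}$ boxes with a given $s$. So all these events hold, except with probability at most $C\sum s^{1/2}$, where the sum is over the values of $s$ that occur. This is at most $1/4$ when $M_0$ is large. Put $K=2M_0$.

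Suppose that all the events hold and that $u>K$ is a solution on $[0,\epsilon]\times[1/4,3/4]$. Then $u>U$ at time $0$, and $u$ is bounded while $U$ is not. So there is a first time $t'<T_*$ at which $u(t',x')=U(t',x')$ for some $x'$. Since $u>2M_0$, the point $(t',x')$ is admissible. Let $Q$ be its box, and let $P$ be the point selected for $Q$. By \eqref{tangent},
\[
u\geq U\geq\ell_P-c_1vs\quad\text{on }Q\cap\{t\leq t'\}.
\]
Proposition \ref{lower} and \eqref{tangent} now give $u(t',x')\geq\ell_P(x')+c_1vs>U(t',x')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suf}]
Take $\epsilon=1$ in Proposition \ref{local}. If $u_0(x)\geq K'\sin(\pi x)-1$, then
\[
u(t,x)\geq K'e^{-\pi^2t}\sin(\pi x)-1+Z^0(t,x),\qquad t<\tau.
\]
For large $K'$, the right side exceeds $K$ on $[0,1]\times[1/4,3/4]$ with probability at least $3/4$. Hence $\P(\tau\leq1)\geq1/2$, and Lemma \ref{zeroone} applies.
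\end{proof}

\subsection{Proofs of the corollaries}

From here on, constants may depend on the drift.

\begin{proof}[Proof of Corollary \ref{onesided}]
Put $v=1+b$ and $R(v)=v/\omega_0(v)=v^{-1/3}\log^{2/3}(e+v)$. The hypothesis limits the growth of $v$ as we move to the left. So, for a small $c_0>0$ and all large $z$,
\[
v\leq2v(z)\quad\text{on }I(z):=[z-c_0R(v(z)),\,z].
\]
Since $h(c_0R(v))\geq cR(v)/v$ for $v\geq1$, we obtain $\theta(I(z))\geq c|I(z)|/v(z)$.

For $j=0,1,\dots$ in turn, select a maximal disjoint family among those $I(z)$ with $2^j\leq v(z)<2^{j+1}$ that do not meet the intervals already selected. Every $I(z)$ meets a selected $I(z')$ with $v(z')\leq2v(z)$. Then $|I(z)|\leq C|I(z')|$, and so $|z-z'|\leq C|I(z')|$. Summing over the selected intervals and using Theorem \ref{nec},
\[
\int^\infty\frac{\d z}{v(z)}\leq C\sum\frac{|I(z')|}{v(z')}\leq C\sum\theta(I(z'))<\infty .
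\]
Also $b(z)\to\infty$, since otherwise there would be infinitely many disjoint intervals $I(z)$ with $\theta(I(z))$ bounded below. Thus \eqref{osgood} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
(a) We have $8^{-k}|E_k|=16^{-k}N_k$ and $|\widehat E_k|\leq(2k+1)|E_k|$. So the first hypothesis gives the first condition in \eqref{S}. By the Cauchy--Schwarz inequality, it also gives $\sum_k(8^{-k}|E_k|)^{1/2}<\infty$. The second condition follows by dominated convergence.

For the other assertion, consider the maximal slow intervals in $[0,\infty)$ among those of length at most $1/2$. They have disjoint interiors. If $J$ is one of them and $|J|=2^{-j}$, then $\theta(J)\geq cj^{-2}16^{-j}$. The dyadic subintervals of $J$ contribute at most $\sum_{k\geq j}2^{k-j}k^{-2}16^{-k}\leq C\theta(J)$ to $\sum_kk^{-2}16^{-k}N_k$. Hence $\sum_J\theta(J)=\infty$, and Theorem \ref{nec} applies.

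(b) By Corollary \ref{onesided}, it suffices to show that \eqref{osgood} implies \eqref{S}. Monotonicity gives $|\widehat E_k|\leq C+|\{z\geq0:b(z)<8^k\}|$. So the first sum in \eqref{S} is at most $C+C\int_0^\infty\d z/(1+b(z))$. For large $M$, only indices with $8^k>b(M-1)$ contribute to the second sum. That sum is therefore at most $C\sqrt{M/b(M-1)}$. This tends to zero, because $M/b(M)\leq2\int_{M/2}^M\d z/b(z)$.

(c) Let $5/4<\alpha<2$ and $r=2^{-k}$. Suppose that a slow interval of length $r$ contains a point at distance $s\leq\pi/2$ from $n\pi$, where $n\geq1$. Then $n^\alpha r^3(s^2+r^2)\leq C$. Hence
\[
|E_k|\leq C+C\sum_{n\leq Cr^{-5/\alpha}}n^{-\alpha/2}r^{-3/2}\leq Cr^{1-5/\alpha}.
\]
Thus $16^{-k}N_k\leq Cr^{4-5/\alpha}$ decays geometrically, and (a) applies. It also applies for $\alpha\geq2$, since $E_k\cap[1,\infty)$ decreases as $\alpha$ increases.

For $\alpha\leq5/4$, take $I_n=[n\pi,n\pi+r_n]$ with $r_n=n^{-1/4}(\log n)^{2/5}$ and $n$ large. Then $\osc_{I_n}B\leq Cn^{5/4}r_n^3$, and so $\theta(I_n)\geq cn^{-1}(\log n)^{-2/5}$. Theorem \ref{nec} applies.
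\end{proof}

\section{Proof of Theorem \ref{opt}}

We first show that a gap of width $g$ can indeed be crossed in time of order $h(g)$. The noise carries one point across the gap, and a strong drift on the other side pulls the rest of the solution after it.

\begin{proposition}\label{gap}
Let $(g_n)$ be a nonincreasing sequence in $(0,1]$ with $\sum h(g_n)<\infty$. Put $z_1=0$, $z_{n+1}=z_n+1+g_n$ and $J_n=[z_n,z_n+1]$. There are numbers $m_n$ such that $u$ blows up almost surely whenever $b\geq0$ and $b\geq m_n$ on $J_n$ for all $n$.
\end{proposition}

If $b$ vanishes on the middle third of every gap, then $\sum h(g_n)<\infty$ is also necessary for blow-up, by Theorem \ref{nec}. So the function $h$ in that theorem is optimal.

\begin{proof}
Let $r_n=\max(g_n,1/n)$ and $t_n=Kh(r_n)$, where $K$ is a large constant. The sequence $t_n$ is nonincreasing and summable, so $t_n\leq C/n$. Fix a large $n_0$. Put $s_{n_0}=0$ and $s_{n+1}=s_n+t_n+\epsilon_n$, where $\epsilon_n\in(0,t_n]$ is so small that
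\[
\P\Big(\sup_{t\leq\epsilon_n,\,x}|Z^0(t,x)|>r_{n+1}/2\Big)\leq t_n .
\]
Consider the property
\begin{equation}\label{induct}
u(s_n,x)\geq z_n+1-r_n\quad\text{for }x\in[1/4,3/4].
\end{equation}
Let $u_0(x)\geq K'\sin(\pi x)-1$, with $K'$ so large that \eqref{induct} holds for $n=n_0$. For large $n_0$ we have $s_\infty:=\lim s_n\leq1$. Moreover, with probability at least $3/4$, $u\geq-1+Z^0\geq-2$ before time $s_\infty\wedge\tau$. We work on this event and suppose that $\tau>s_\infty$. We will show that \eqref{induct} passes from $n$ to $n+1$ outside an event of probability at most $3t_n$. It cannot hold for all $n$, so this gives $\P(\tau\leq1)\geq1/2$ for large $n_0$. Lemma \ref{zeroone} then finishes the proof.

\emph{Step 1: one point crosses.} Write $t=t_n$, $r=r_n$ and $s'=s_n+t$. Since $z_n\leq2n$, for $x\in[0.4,0.6]$ and large $n$ we have
\begin{equation}\label{free}
u(s',x)\geq z_n+1-r-Cne^{-c/t}+Z^{s_n}(s',x)\geq z_{n+1}-3r+Z^{s_n}(s',x).
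\end{equation}
Take at least $t^{-1/4}/10$ points $x_i\in[0.45,0.55]$ with spacing $t^{1/4}$. Write $Z^{s_n}(s',x_i)=X_i+X_i'$, where $X_i$ is the part of the stochastic integral over $|y-x_i|<t^{1/4}/2$. The $X_i$ are independent centered Gaussian variables with variance at least $c\sqrt t$. The $X_i'$ have variance at most $Ce^{-c/\sqrt t}$. As $r^2/\sqrt t=K^{-1/2}\log(e+1/r)$ and $t\leq Kr^4$, we can fix $K$ so that $\P(X_i>5r)\geq t^{1/8}$ for large $n$. Therefore
\[
\P\Big(\max_iZ^{s_n}(s',x_i)\leq4r\Big)\leq\exp(-t^{-1/8}/10)+Ct^{-1/4}r^{-2}e^{-c/\sqrt t}\leq t .
\]
Set $z=z_{n+1}$ and $\eta=r_{n+1}/2$. By \eqref{free} and the continuity of $Z^{s_n}$, there is a deterministic $\delta_n>0$, independent of $b$ and $n_0$, with the following property. Outside an event of probability at most $3t$, we have $u(s',\cdot)\geq z+2\eta$ on $[x_0-\delta_n,x_0+\delta_n]$ for some $x_0\in[0.45,0.55]$, and $|Z^{s'}|\leq\eta$ during $[s',s_{n+1}]$.

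\emph{Step 2: the rest follows.} Let $\Phi$ be smooth and nonincreasing, with $\Phi=z+2\eta$ on $(-\infty,0]$ and $\Phi(\xi)=-3+(z+\eta+3)e^{1-\xi}$ for $\xi\geq1$. For $s'\leq s\leq s'':=s'+0.4/\kappa$, let
\[
U(s,x)=\Phi\big(\kappa|x-x_0|-\kappa^2(s-s')\big).
\]
Choose $\kappa$, depending only on $n$, so large that $s''<s_{n+1}$ and $\Phi(\kappa\min(\delta_n,0.05))\leq-2$. Then $U\leq u-Z^{s'}$ at time $s'$ and at $x=0,1$. Moreover $U(s'',\cdot)=z+2\eta$ on $[0.15,0.85]$. Let $\chi$ be smooth and supported in that interval, with $0\leq\chi\leq1$ and $\chi=1$ on $[1/4,3/4]$. For $s''\leq s\leq s_{n+1}$, let
\[
U(s,x)=U(s'',x)+\frac{s-s''}{s_{n+1}-s''}(1-3\eta)\chi(x).
\]

In both phases, $(\partial_s-\partial_x^2)U\leq0$ wherever $U<z+\eta$. Elsewhere $U+Z^{s'}\in J_{n+1}$, and $(\partial_s-\partial_x^2)U$ is bounded by a deterministic number, which we take as $m_{n+1}$. Hence $(\partial_s-\partial_x^2)U\leq b(U+Z^{s'})$, and Lemma \ref{comp} gives $u\geq U+Z^{s'}$. At time $s_{n+1}$ this yields $u\geq z+1-2\eta$ on $[1/4,3/4]$, which is \eqref{induct} for $n+1$.
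\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
All the drifts below are taken constant on $(-\infty,0]$.

(a) Take a nonincreasing sequence $g_n\asymp n^{-1/4}(\log n)^{\gamma/4}$ in $(0,1]$. Then $h(g_n)\asymp n^{-1}(\log n)^{\gamma-2}$, which is summable. Let $b=\max(m_n,8^n)$ on $J_n$, let $b=0$ on the middle third of each gap, and interpolate linearly. Proposition \ref{gap} gives blow-up.

Each gap with $g_n\geq6\cdot2^{-k}$ contains a slow interval of length $2^{-k}$. Conversely, a slow interval of this length lying to the right of $z_{k+1}$ must meet a gap with $g_n\geq2^{-k-1}$. So
\[
\#\{n:g_n\geq6\cdot2^{-k}\}\leq N_k\leq Ck2^k+\sum_{n:\,g_n\geq2^{-k-1}}(2^kg_n+2).
\]
Both sides are of order $k^\gamma16^k$.

(b) Let $f$ be smooth, positive and increasing on $[0,\infty)$, with $f(z)=z(\log z)^{-\gamma}$ for large $z$. Put $s_1=2$. Given $s_n$, let $\psi_n$ solve
\[
\psi_n''=f(s_n+2n+\psi_n),\qquad\psi_n(1/2)=\psi_n'(1/2)=0.
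\]
Since $\gamma\geq-2$, integrating once gives $|\psi_n'|\leq C_n(2+\psi_n)\log(2+\psi_n)$. So $\psi_n$ is finite and nonnegative on $[0,1]$, with maximum $\psi_n(0)$. Set $s_{n+1}=2s_n+2n+\psi_n(0)$. Define
\[
b(z)=f(s_n+s_{n+1}-z)\quad\text{for }z\in[s_n+1,s_{n+1}].
\]
Let $b=1$ on $(-\infty,s_1]$, and interpolate linearly on each $[s_n,s_n+1]$.

Since $s_n\geq2^n$, only $O(k)$ of the blocks $[s_n,s_{n+1}]$ contain points where $b<8^k$. Hence $|E_k|=|\{f<8^k\}|+O(k)\asymp k^\gamma8^k$, that is, $N_k\asymp k^\gamma16^k$. For $\gamma=-2$, both $\int_0^\infty\d z/f(z)$ and $\sum_n1/f(s_n)$ are finite, so \eqref{osgood} holds.

Fix $T$ and a realization of the noise. Choose $n$ such that $\sup|u_0|\leq n$ and $|Z^0|\leq n$ on $[0,T]\times[0,1]$. Let $U(x)=s_{n+1}-n-\psi_n(x)$. Then $U\geq n$, and $U+Z^0\in[s_n+1,s_{n+1}]$ up to time $T$. Therefore
\[
b(U+Z^0)\leq f(s_n+2n+\psi_n)=-U''.
\]
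By Lemma \ref{comp}, applied from a small positive time, $u\leq U+Z^0\leq s_{n+1}$ before time $\tau\wedge T$. Since $u\geq-2n$ there as well, $u$ is global.

(c) Put $g(v)=3\int_v^\infty\d s/\omega(s)$. This function is decreasing, and $g(v)=o(v^{-1/3}\log^{2/3}v)$ as $v\to\infty$. Hence $h(g(v))=o(g(v)/v)$. Choose increasing values $v^{(j)}\to\infty$, with $v^{(j)}\geq1$ and $g(v^{(j)})\leq1$, at which $h(g(v))\leq2^{-j}g(v)/v$. Repeat each value until its total contribution to the sum of $g(v)/v$ lies in $[1,2]$. We obtain a nondecreasing sequence $v_n$ such that $g_n=g(v_n)$ satisfies
\[
\sum g_n/v_n=\infty,\qquad\sum h(g_n)<\infty .
\]

Let $b=\max(m_n,v_n)$ on $J_n$. In the gap after $J_n$, let $b$ decrease according to $b'=-\omega(b)$ until it reaches $v_n$. This happens within the first third of the gap. Keep $b=v_n$ until the end of the second third, and then let $b$ rise linearly to its value on $J_{n+1}$. Then $b'\geq-\omega(b)$, and the $n$th gap contributes at least $g_n/(3v_n)$ to $\int\d z/b(z)$. So \eqref{osgood} fails, while $u$ blows up almost surely by Proposition \ref{gap}.
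\end{proof}

\section{Extension to the whole line}

For nondecreasing drifts satisfying \eqref{osgood}, the equation on $\R$ has no global solution \cite{FN}, and in fact blows up instantaneously and everywhere \cite{FKN}. Since Proposition \ref{local} is local, it gives a non-existence result without monotonicity, in the class of continuous solutions.

\begin{theorem}
Let $b\geq0$ satisfy \eqref{S}, and let $u_0\geq0$ be continuous on $\R$. Almost surely, there is no $\epsilon>0$ for which the equation
\[
u(t)=G_t*u_0+\int_0^tG_{t-s}*b(u(s))\,\d s+Z(t)
\]
has a continuous solution on $[0,2\epsilon]\times\R$.
\end{theorem}

\begin{proof}
It suffices to treat a fixed rational $\epsilon\in(0,1]$. Any solution satisfies $u\geq Z$. On $Q=[\epsilon,2\epsilon]\times[1/4,3/4]$, write $Z=Z_1+Z_2$, where $Z_1$ and $Z_2$ come from the noise before and after time $\epsilon$. Choose $R$ such that $\P(\min_QZ_2\geq-R)\geq3/4$, and let $K$ be as in Proposition \ref{local}. A Cameron--Martin shift by a large multiple of $\mathbf 1_{[0,\epsilon]\times[0,1]}$ shows that $\P(\min_QZ_1>K+R)>0$.

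By independence, with positive probability both of these events hold, together with the event of Proposition \ref{local} shifted in time by $\epsilon$. There is then no solution $u\geq Z$ on $Q$. White noise is ergodic under integer spatial shifts, so almost surely the same happens on some translate of $Q$.
\end{proof}

\end{document}
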